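# The semi-Dirichlet property as a relation: a short proof of the Humeniuk–Katsoulis–Ramsey crossed product theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Humeniuk, Katsoulis and Ramsey proved that a semi-Dirichlet operator algebra has a largest semi-Dirichlet C\*-cover, that this cover computes all full crossed products, and that these crossed products are semi-Dirichlet. We give a short proof. The key observation is that a C\*-cover is semi-Dirichlet exactly when it satisfies one explicit identity. This identity presents the largest cover by generators and relations, and it supplies a formula for the required coextension. We invoke no dilation theorem and need no approximate unit.

## 1. Statement and prior work

An *operator algebra* is a norm-closed algebra of Hilbert space operators. A *representation* is a completely contractive homomorphism into a C\*-algebra, possibly degenerate. A *C\*-cover* of $A$ is a pair $(C,j)$, where $j:A\to C$ is a completely isometric representation whose range generates $C$. We write $(C,j)\preceq(C',j')$ if some \*-homomorphism $\theta:C'\to C$ satisfies $\theta j'=j$. The smallest cover is the C\*-envelope $E=C^*_e(A)$, and we regard $A$ as a subalgebra of $E$. The largest cover is $(M,\mu)$, where $M=C^*_{\max}(A)$.

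For a subalgebra $B$ of a C\*-algebra put $\mathcal S(B)=\overline{B+B^*}$. A representation or cover $\rho$ is *semi-Dirichlet* if
$$\rho(A)^*\rho(A)\subseteq\mathcal S(\rho(A)).$$
The algebra $A$ is *semi-Dirichlet* if its inclusion in $E$ is [DK]. The displayed inclusion is preserved by \*-homomorphisms, so an algebra with any semi-Dirichlet cover is semi-Dirichlet.

Let $\alpha$ be a point-norm continuous action of a locally compact Hausdorff group $G$ on $A$ by completely isometric automorphisms. A cover $(C,j)$ is *admissible* if $\alpha$ extends to a continuous action on $C$, again written $\alpha$. In that case $A\rtimes_C G$ denotes the closure of $C_c(G,j(A))$ in the full C\*-crossed product $C\rtimes G$. The *full crossed product* is $A\rtimes_\alpha G:=A\rtimes_M G$ [KR1].

A *covariant representation* $(\rho,u,H)$ consists of a representation $\rho:A\to B(H)$ and a strongly continuous unitary representation $u$ with $u_g\rho(a)u_g^*=\rho(\alpha_g(a))$. Another such triple $(\sigma,v,K)$ *coextends* it if there is an isometry $V:H\to K$ with
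$$V^*\sigma(a)=\rho(a)V^*,\qquad v_gV=Vu_g\qquad(a\in A,\ g\in G).\tag{1}$$

**Theorem.** *Let $A$ be a semi-Dirichlet operator algebra, with an action $\alpha$ of $G$ as above.*

**(a)** *There is a cover $(D,\nu)$ such that a cover $(C,j)$ is semi-Dirichlet if and only if $(C,j)\preceq(D,\nu)$. Hence the semi-Dirichlet covers form a downward-closed complete sublattice of the lattice of covers. The cover $(D,\nu)$ is admissible.*

**(b)** *Every covariant representation $(\rho,u,H)$ coextends to a covariant representation $(\sigma,v,K)$ with $\sigma$ semi-Dirichlet. If $A$ has a contractive approximate unit and $\rho$ is nondegenerate, then $\sigma$ can be taken nondegenerate.*

**(c)** *The canonical map $A\rtimes_\alpha G\to A\rtimes_D G$ is a completely isometric isomorphism.*

**(d)** *For every admissible semi-Dirichlet cover $(C,j)$, the inclusion $A\rtimes_C G\subseteq C\rtimes G$ is semi-Dirichlet, and so is its reduced analogue. In particular, $A\rtimes_\alpha G$ is semi-Dirichlet.*

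### What was known

The theorem is due to Humeniuk, Katsoulis and Ramsey [HKR], whose dynamical systems are approximately unital. In the numbering of the arXiv version, their main result is Theorem 4.6, which is (c) together with the last sentence of (d). The remaining assertions are their Theorem 3.6, Proposition 4.1, Theorem 4.2 and Theorem 4.5. Katsoulis and Ramsey had earlier treated Dirichlet algebras [KR1, Theorem 5.5], part (d) for the envelope of a unital algebra [KR1, Theorem 5.8], and part (b) for tensor algebras [KR2, Theorem 4.6]. See [HRS] and [DT] for later work on these covers and on full crossed products.

The proof in [HKR] is the only previous one I know. It rests on the Davidson–Katsoulis theorem on minimal extremal coextensions [DK, Theorem 4.6] and on the existence of maximal dilations [DM]. These are used first to identify semi-Dirichlet covers with completely isometric Shilov representations, and then again to prove (b). Part (d) is reduced to the unital case by two unitization arguments.

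### What is new

The contribution is the proof, which makes the following replacements.

| Step | Proof in [HKR] | Proof here |
|---|---|---|
| Largest cover | Extremal coextensions, maximal dilations, Shilov representations | Quotient by an explicit ideal |
| Admissibility | A separate argument from maximality | The group permutes the generators of that ideal |
| Coextension | Extremal coextensions and maximal dilations | Left multiplication on an explicit inner product space |
| Equality of norms | Disintegration of representations of $A\rtimes_\alpha G$, then compression | Compression alone |
| Part (d) | The unital case from [KR1] and two unitizations | One identity, valid with or without a unit |

The proof also removes the approximate unit hypothesis, and it yields a canonical completely positive splitting of $M\to D$ (Section 4).

Several ideas are inherited. The plan of coextending and then compressing comes from [KR2] and [HKR]. The inner product in Step 2 is modelled on Stinespring's, whose covariant version is used for Dirichlet algebras in [KR1]. Computations in [DK, Section 4] and [HKR, Proposition 3.5 and Theorem 4.2] use approximations to $b^*a$ in the envelope to evaluate inner products in a coextension already known to exist. Here the resulting formula defines the coextension, so no existence theorem is needed.

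## 2. Background

We use three standard facts. None of them involves the semi-Dirichlet property.

**Universal properties** [BLM, Sections 2.4 and 4.3]. Every representation $\rho$ of $A$ factors as $\rho=\hat\rho\mu$ for a unique \*-homomorphism $\hat\rho$ on $M$. Every cover $(C,j)$ has a \*-homomorphism $e:C\to E$ with $ej=\mathrm{id}_A$.

It follows that each $\alpha_g$ extends uniquely to $M$ and to $E$. The extended actions are continuous because they are continuous on generators.

**Positive extension.** Let $E^+$ be $E$ with a new unit adjoined, even if $E$ is already unital. Put
$$A^+=A+\mathbb C1,\qquad S=\mathcal S(A),\qquad S^+=S+\mathbb C1,\qquad\alpha_g(1)=1.$$
Every representation $\rho:A\to B(H)$ extends to a unital completely positive map
$$\tilde\rho:S^+\to B(H),\qquad\tilde\rho(\lambda1+a+b^*)=\lambda I+\rho(a)+\rho(b)^*.$$
Indeed, the unital extension of $\rho$ to $A^+$ is completely contractive ([Mey], or [BLM, Theorem 2.1.13]). A unital complete contraction on a unital operator space $X$ extends to a unital completely positive map on $\overline{X+X^*}$ [Pau, Proposition 3.5].

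Note that $\tilde\rho(S)\subseteq\mathcal S(\rho(A))$, so $\tilde\rho|_S$ makes sense for a representation into any C\*-algebra. We repeatedly use the fact that bounded \*-preserving linear maps which agree on $A$ agree on $S$. For example, $\tilde\rho=\hat\rho\tilde\mu$ on $S$.

**C\*-crossed products** [Wil, Chapter 2]. A covariant representation $(\pi,u)$ of a C\*-dynamical system integrates to a \*-representation of $C\rtimes G$, given on $C_c(G,C)$ by $f\mapsto\int\pi(f(g))u_g\,dg$. Some such integrated form is faithful. The multiplier algebra of $C\rtimes G$ contains $C$ and a strictly continuous unitary representation $U$ of $G$, with $(U_gf)(t)=\alpha_g(f(g^{-1}t))$.

## 3. Proof of the theorem

Since $A^*A\subseteq S$, it makes sense to ask whether a representation $\rho$ satisfies
$$\boxed{\ \rho(a)^*\rho(b)=\tilde\rho(a^*b)\qquad(a,b\in A).\ }\tag{T}$$
For a unital representation of the disc algebra, this says that $\rho(z)$ is an isometry. Every representation satisfying (T) is semi-Dirichlet, because $\tilde\rho(S)\subseteq\mathcal S(\rho(A))$.

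### Step 1. The largest semi-Dirichlet cover

*Every semi-Dirichlet cover $(C,j)$ satisfies* (T). To see this, let $e:C\to E$ be the canonical map. It carries $\mathcal S(j(A))$ into $S$. The composite $\tilde je$ fixes $j(A)$ pointwise, so it fixes $\mathcal S(j(A))$ pointwise. This space contains $j(a)^*j(b)$, and therefore
$$j(a)^*j(b)=\tilde je\big(j(a)^*j(b)\big)=\tilde j(a^*b).$$

Now let $J$ be the closed ideal of $M$ generated by the elements
$$\delta(a,b)=\tilde\mu(a^*b)-\mu(a)^*\mu(b)\qquad(a,b\in A).$$
Let $q:M\to D:=M/J$ be the quotient map, and put $\nu=q\mu$. For every representation $\rho$,
$$\hat\rho(\delta(a,b))=\tilde\rho(a^*b)-\rho(a)^*\rho(b).$$
Hence
$$\rho\text{ satisfies (T)}\iff\rho=\tau\nu\text{ for some }*\text{-homomorphism }\tau\text{ on }D.\tag{2}$$

The inclusion $A\subseteq E$ satisfies (T), so it factors through $\nu$. Thus $\nu$ is completely isometric and $(D,\nu)$ is a cover. By (2) and the first paragraph, the semi-Dirichlet covers are exactly those below $(D,\nu)$. They therefore form a downward-closed set, closed under all nonempty joins and meets.

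Finally, $\alpha_g\tilde\mu=\tilde\mu\alpha_g$ on $A$, hence on $S$. So
$$\alpha_g(\delta(a,b))=\delta(\alpha_g(a),\alpha_g(b)).$$
Thus $J$ is invariant and the action descends to $D$. This proves (a).

### Step 2. The coextension

Let $(\rho,u,H)$ be covariant. Since $(A^+)^*A^+\subseteq S^+$, we can define a Hermitian form on the algebraic tensor product $A^+\odot H$ by
$$\langle x\otimes h,\,y\otimes k\rangle=\langle\tilde\rho(y^*x)h,k\rangle.\tag{3}$$
Put
$$\sigma(a)(x\otimes h)=ax\otimes h,\qquad v_g(x\otimes h)=\alpha_g(x)\otimes u_gh,\qquad Vh=1\otimes h.$$

*The form is positive and $\sigma$ is a representation.* Any $\xi\in(A^+\odot H)^n$ can be written as $\xi_i=\sum_{l=1}^m y_{il}\otimes h_l$, with $Y=[y_{il}]\in M_{n,m}(A^+)$ and $\mathbf h=(h_l)\in H^m$. Writing $\tilde\rho_m$ for the entrywise amplification of $\tilde\rho$, we have
$$\sum_i\langle\xi_i,\xi_i\rangle=\langle\tilde\rho_m(Y^*Y)\mathbf h,\mathbf h\rangle\ge0.$$
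For $X\in M_n(A)$, applying $\sigma_n(X)$ to $\xi$ replaces $Y$ by $XY$. Moreover,
$$(XY)^*(XY)\le\|X\|^2\,Y^*Y,$$
and both sides lie in $M_m(S^+)$. Hence $\|\sigma_n(X)\xi\|\le\|X\|\,\|\xi\|$. So $\sigma$ defines a representation on the Hilbert space $K$ obtained by dividing out null vectors and completing.

*The representation $\sigma$ satisfies* (T). Fix $x,y\in A^+$ and $h,k\in H$. We claim that for every $s\in S$ we have $y^*sx\in S^+$ and
$$\langle\tilde\sigma(s)(x\otimes h),\,y\otimes k\rangle=\langle\tilde\rho(y^*sx)h,k\rangle.$$
For $s\in A$ or $s\in A^*$ this is (3). The general case follows by linearity and continuity. Now take $s=a^*b$. By (3), the right side becomes $\langle\sigma(b)(x\otimes h),\sigma(a)(y\otimes k)\rangle$. Thus $\tilde\sigma(a^*b)=\sigma(a)^*\sigma(b)$.

*The triple $(\sigma,v,K)$ is covariant.* The identity $\tilde\rho(\alpha_g(s))=u_g\tilde\rho(s)u_g^*$ holds on $A^+$, hence on $S^+$. So each $v_g$ preserves (3), and $v$ defines a unitary representation on $K$. It is strongly continuous because $\|x\otimes h\|\le\|x\|\,\|h\|$. The relation $v_g\sigma(a)=\sigma(\alpha_g(a))v_g$ holds on elementary tensors.

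*It coextends $(\rho,u,H)$.* By (3), $V$ is an isometry and $V^*(x\otimes h)=\tilde\rho(x)h$. Since $\tilde\rho(ax)=\rho(a)\tilde\rho(x)$ for $x\in A^+$, and $\alpha_g(1)=1$, both identities in (1) follow.

*Nondegeneracy* (not needed in the later steps). Suppose that $(e_i)$ is a contractive approximate unit and that $\rho$ is nondegenerate. Then $\rho(e_i)\to I$ strongly, so
$$\|1\otimes h-e_i\otimes h\|^2\le2\|h\|^2-2\operatorname{Re}\langle\rho(e_i)h,h\rangle\to0.$$
Hence the vectors $a\otimes h=\sigma(a)Vh$, with $a\in A$, span a dense subspace of $K$. This proves (b).

### Step 3. The two crossed products agree

Let $f\in M_n(C_c(G,A))$. The equivariant map $q$ induces a \*-homomorphism $M\rtimes G\to D\rtimes G$, so $\|\nu\circ f\|\le\|\mu\circ f\|$.

For the converse, choose a covariant representation $(\pi,u)$ of $M$ whose integrated form is faithful. Apply Step 2 to $(\pi\mu,u)$. By (2), $\sigma=\tau\nu$ for a \*-representation $\tau$ of $D$. The pair $(\tau,v)$ is covariant, since covariance holds on the generating set $\nu(A)$. By (1), with all maps applied entrywise,
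$$\int\pi\mu(f(g))\,u_g\,dg=V^*\Big(\int\tau\nu(f(g))\,v_g\,dg\Big)V.$$
The left side has norm $\|\mu\circ f\|$, and the right side has norm at most $\|\nu\circ f\|$. So the canonical map is completely isometric on $C_c(G,\mu(A))$, which it maps onto $C_c(G,\nu(A))$. Taking closures proves (c).

### Step 4. The crossed product is semi-Dirichlet

Let $(C,j)$ be an admissible semi-Dirichlet cover, and put $B=A\rtimes_C G$. For $\varphi\in C_c(G)$, let $U_\varphi$ be the multiplier $\int\varphi(g)U_g\,dg$. The element $j(a)U_\varphi$ is the function $g\mapsto\varphi(g)j(a)$. By a partition of unity, such functions span an $L^1$-dense subspace of $C_c(G,j(A))$, hence a dense subspace of $B$.

The formula for $U_g$ gives $U_gB\subseteq B$, and integrating gives $U_\varphi^*B\subseteq B$. So for $\varphi,\psi\in C_c(G)$,
$$U_\varphi^*\,s\,U_\psi\in\mathcal S(B)$$
whenever $s\in j(A)$. Taking adjoints and limits extends this to all $s\in\mathcal S(j(A))$. In particular,
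$$\big(j(a)U_\varphi\big)^*\big(j(b)U_\psi\big)=U_\varphi^*\,j(a)^*j(b)\,U_\psi\in\mathcal S(B).$$
Thus $B^*B\subseteq\mathcal S(B)$. Applying the quotient map $C\rtimes G\to C\rtimes_r G$ gives the reduced statement. Taking $C=D$ and using (c) shows that $A\rtimes_\alpha G$ has a semi-Dirichlet cover, so it is semi-Dirichlet. This proves (d), and the theorem. ∎

## 4. A by-product

The same construction shows that $M\to D$ has a splitting which respects every group action at once. For the noncommutative disc algebras, this map is Popescu's Poisson transform [Pop].

**Corollary.** *There is a unique completely positive contraction $\Phi:D\to M$ with*
$$\Phi(\nu(a))=\mu(a),\qquad\Phi(\nu(a)\nu(b)^*)=\mu(a)\mu(b)^*\qquad(a,b\in A).$$
*It satisfies $q\Phi=\mathrm{id}_D$, and it intertwines the extensions to $D$ and $M$ of every completely isometric automorphism of $A$.*

*Proof.* Let $W$ be the closed span of $\nu(A)$, $\nu(A)^*$ and $\nu(A)\nu(A)^*$. Since $\nu$ is semi-Dirichlet, $W$ is invariant under left multiplication by $\nu(A)$ and by $\nu(A)^*$. Hence $W=D$, which gives uniqueness.

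Represent $M$ faithfully on $H$, and apply Step 2 to $\mu$ and the trivial group. Write $\sigma=\tau\nu$ by (2), and put $\Phi=V^*\tau(\cdot)V$. The displayed formulas follow from (1). Since $W=D$, they show that $\Phi$ takes values in $M$ and has the remaining properties. ∎
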